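\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pk}{\mathbb{P}^k}
\newcommand{\pf}{\mathcal{P}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\fatou}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{step}{Step}
\newtheorem*{theoM}{Main Theorem}

\title[The Fatou set of a post-critically finite map]{The Fatou set of a post-critically finite map via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Fatou set of a post-critically finite endomorphism of $\pk(\C)$ is a finite union of super-attracting basins. This was proved by Astorg under transversality and hyperbolicity assumptions, and by Sun and Zhao in general. Our proof covers the general case. It consists in lifting two families of discs by the iterates and applying the maximum principle, and it requires neither an induction on dimension nor any study of invariant subvarieties.
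\end{abstract}

\maketitle

\section{Introduction}

Let $f:\pk\to\pk$ be a holomorphic endomorphism of algebraic degree $d\geq 2$, with critical set $\crit(f)$. One calls $f$ \emph{post-critically finite} (PCF) when its post-critical set
$$\pf:=\bigcup_{n\geq 1}f^n(\crit(f))$$
is algebraic, in which case $\pf$ is a hypersurface. We are concerned with the Fatou set $\fatou(f)$ of such a map, that is, the domain of normality of its iterates. A cycle is \emph{super-attracting} if $Df^l(p)$ is nilpotent, where $p$ is a point of the cycle and $l$ is its period. For $k=1$, it is classical that every Fatou orbit of a PCF map converges to such a cycle.

In \cite{FS}, Forn\ae ss and Sibony obtained the same conclusion for $k=2$ under a hyperbolicity assumption on the complement of $\pf$. In \cite{Ueda}, Ueda showed that lifts by the iterates of any endomorphism form normal families, and this allowed Rong \cite{Rong} to treat all PCF maps of $\mathbb{P}^2$.

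In \cite[Theorem C]{Astorg}, Astorg reached arbitrary dimension, assuming that $\pk\setminus\pf$ is Kobayashi hyperbolic and that the components of $\pf$ are weakly transverse (Definition \ref{def:wt} below). He first shows that post-critical finiteness passes to periodic intersections of components of $\pf$ (his Theorem A). He then excludes rotation domains in these intersections, studies the eigenvalues of cycles by induction on the codimension (his Theorem B), and concludes by induction on the rank of limit maps.

In \cite{SZ}, Sun and Zhao removed both assumptions. They too construct inverse branches along invariant subvarieties and lower the rank of limit maps. To see that the resulting cycles are super-attracting, they prove that the formal invariant manifold attached to the non-zero eigenvalues of a cycle is algebraic.

We give a direct proof of the following statement, which contains both Theorem C of \cite{Astorg} and its extension in \cite{SZ}.

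\begin{theoM}
Let $f:\pk\to\pk$ be a PCF endomorphism.
\begin{enumerate}
\item The Fatou set of $f$ is the union of the basins of finitely many super-attracting cycles (possibly none).
\item If the irreducible components $(L_i)_{i\in I}$ of $\pf$ are weakly transverse, then each point of these cycles is a zero-dimensional intersection of components: it is isolated in the intersection of the $L_i$ that contain it.
\end{enumerate}
\end{theoM}

Our starting point comes from the papers above. A disc in $\pk\setminus\pf$ centered at $f^n(z)$ lifts to a disc centered at $z$, and Ueda's argument makes these lifts normal. Astorg used small discs parallel to the strata of $\pf$ to bound the rank of a limit map from below, and Sun and Zhao \cite[\S 2.2]{SZ} did so on a resolution of $\pf$. We work on the same resolution. Two observations, which to our knowledge are new in this setting, then replace the rest of the earlier proofs.

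The first is that the discs need not be small: they can follow a whole algebraic curve in a stratum. The maximum principle forces the image of this curve in $\pk$ to be a point. It follows at once that all limit maps are constant, with finitely many possible values.

The second is that one can also wind a disc around the limit $p$ of the orbit of $z$. This shows that, however small the neighborhood $V$ of $z$, some $f^n(V)$ contains the boundary of a holomorphic disc centered at $p$. (For $k=1$, this reflects the familiar fact that loops around a cusp are hyperbolically short.) The maximum principle on such discs shows that $p$ is attracting, and then that it is super-attracting.

The only result we quote, beyond basic complex analysis and geometry, is Hironaka's theorem, which is also used in \cite{SZ}. We neither use nor reprove Theorems A and B of \cite{Astorg}, or the algebraicity theorem of \cite{SZ}. For recent work extending the first two, see \cite{DLTW} and \cite{Le}.

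\subsection*{Outline}
Section \ref{sec:lift} contains two lemmas on Fatou maps. Section \ref{sec:res} sets up coordinates along the post-critical set, and Section \ref{sec:proof} proves the Main Theorem. In Section \ref{sec:hyp}, we note that no resolution is needed for Koch's examples.

\subsection*{Notations}
Throughout, $f$ is PCF and $\D$ is the unit disc. Convergence of maps is locally uniform. Each $f^n$ is an open map, and an unramified covering over $\pk\setminus\pf$. A point is \emph{generic} if its forward orbit avoids $\pf$; by Baire's theorem, generic points are dense.

\section{Fatou maps and lifts of discs}\label{sec:lift}

Let $F:\C^{k+1}\to\C^{k+1}$ be a homogeneous lift of $f$. Since $\log\|F\|-d\log\|\cdot\|$ is bounded on $\C^{k+1}\setminus\{0\}$, the functions $d^{-n}\log\|F^n\|$ converge uniformly there. Their limit is the Green function $G$ (see \cite{HP}). It is continuous, and
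$$G(\lambda Z)=G(Z)+\log|\lambda|,\qquad G\circ F=d\cdot G.$$
In particular $G-\log\|\cdot\|$ is bounded, and $K:=\{G=0\}$ is a compact subset of $\C^{k+1}\setminus\{0\}$ with $F(K)\subset K$.

\begin{defi}
A holomorphic map from a Riemann surface to $\pk$ is a \emph{Fatou map} if it has, near each point, a holomorphic lift to $\C^{k+1}\setminus\{0\}$ with values in $K$.
\end{defi}

The notion is due to Ueda, who defines it by the normality of the iterates along the map and proves the two conditions equivalent. We will not need this equivalence.

\begin{lem}\label{lem:curve}
Let $R$ be a compact connected Riemann surface, $S\subset R$ a finite set, and $\varphi:R\to\pk$ a holomorphic map. If $\varphi$ is a Fatou map on $R\setminus S$, then $\varphi$ is constant.
\end{lem}

\begin{proof}
We may assume that $S\neq\emptyset$. If $\varphi$ is not constant, some homogeneous polynomial $Q$, of degree $q$, vanishes on $\varphi(S)$ but not on all of $\varphi(R)$. The function $|Q|e^{-qG}$ descends to a continuous function $v$ on $\pk$. On $R\setminus S$, the function $v\circ\varphi$ is locally the modulus of a holomorphic function, and it attains a positive maximum there. Hence it is a positive constant, which is absurd since it vanishes on $S$.
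\end{proof}

The normality assertion in the next lemma, and its proof, are Ueda's \cite[Theorem 2.1]{Ueda}; see \cite[\S 2.2]{SZ} for the version with varying $\varphi_j$.

\begin{lem}\label{lem:lift}
Let $z\in\fatou(f)$ and $n_j\to\infty$. Let $\varphi_j:\D\to\pk\setminus\pf$ be holomorphic maps with $\varphi_j(0)=f^{n_j}(z)$, converging to $\varphi:\D\to\pk$. Let $g_j:\D\to\pk$ be the lifts defined by
$$f^{n_j}\circ g_j=\varphi_j,\qquad g_j(0)=z.$$
Then, along a subsequence, $g_j$ converges to a map $g$ and $f^{n_j}\circ g$ converges to $\varphi$. Moreover, $\varphi$ is a Fatou map on the whole of $\D$.
\end{lem}

\begin{proof}
Using affine charts, cover $\D$ by countably many discs $D$ on each of which, for large $j$, the maps $\varphi_j$ have lifts $\Phi_j:D\to\C^{k+1}\setminus\{0\}$ with $G\circ\Phi_j$ uniformly bounded. Take any holomorphic lift $\Gamma_j:D\to\C^{k+1}\setminus\{0\}$ of $g_j$. Then $F^{n_j}\circ\Gamma_j=\alpha_j\Phi_j$ for a nowhere vanishing holomorphic function $\alpha_j$. Dividing $\Gamma_j$ by a $d^{n_j}$-th root of $\alpha_j$, we may assume that $\alpha_j=1$, so that
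$$G\circ\Gamma_j=d^{-n_j}\,G\circ\Phi_j\longrightarrow 0\quad\text{uniformly on }D.$$
By Montel's theorem and a diagonal extraction, on each $D$ the maps $\Gamma_j$ converge to a map $\Gamma:D\to K$. Thus $g_j$ converges on $\D$ to a map $g$. The maps $F^{n_j}\circ\Gamma$ also take their values in $K$, so after a second extraction $f^{n_j}\circ g$ converges on $\D$ to a Fatou map $\psi$.

Since $z\in\fatou(f)$, we may also assume that $f^{n_j}$ converges near $z$ to a map $h$. For $t$ close to $0$ we get
$$\varphi(t)=\lim_j f^{n_j}(g_j(t))=h(g(t))=\psi(t).$$
By the identity principle, $\varphi=\psi$ on $\D$.
\end{proof}

\section{Coordinates along the post-critical set}\label{sec:res}

We use resolution of singularities in the following form (\cite{Hironaka}; see also \cite[Chapter 3]{Kollar}).

\begin{theo}[Hironaka]\label{th:hironaka}
There are a connected projective manifold $X$ and a morphism $\sigma:X\to\pk$ such that $E:=\sigma^{-1}(\pf)$ is a divisor with simple normal crossings and $\sigma:X\setminus E\to\pk\setminus\pf$ is an isomorphism.
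\end{theo}

The condition on $E$ means the following. Each $a\in X$ has a Zariski open neighborhood $X_a$ with a regular map $w=(w_1,\dots,w_k):X_a\to\C^k$ which is a local biholomorphism at every point, such that
\begin{equation}\label{eq:chart}
w(a)=0,\qquad E\cap X_a=\{w_1\cdots w_m=0\}.
\end{equation}
Here $0\leq m\leq k$, and $w_1,\dots,w_m$ are equations of the components of $E$ through $a$.

A \emph{stratum} is either $X$ or a connected component of an intersection of irreducible components of $E$. The strata are connected manifolds, and there are finitely many of them. Therefore
$$A:=\{y\in\pk \;:\; \sigma(\Sigma)=\{y\}\text{ for some stratum }\Sigma\}$$
is a finite subset of $\pf$.

The next definition, taken from \cite{Astorg}, only serves for item (2) of the Main Theorem.

\begin{defi}\label{def:wt}
The components $(L_i)_{i\in I}$ of $\pf$ are \emph{weakly transverse} if, near each $x\in\pf$, the components through $x$ have local equations $Q_i=0$ such that the map $(Q_i)_{L_i\ni x}$ has constant rank.
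\end{defi}

\section{Every Fatou component lies in a super-attracting basin}\label{sec:proof}

We now prove the Main Theorem. The following notation is used in Steps \ref{st:finite} and \ref{st:circle}. Let $z\in\fatou(f)$ be generic, and let $y$ be a limit point of the sequence $(f^n(z))$. As $X$ is compact, there is a sequence $n_j\to\infty$ such that
$$x_j:=\sigma^{-1}(f^{n_j}(z))\longrightarrow a\in X,\qquad \sigma(a)=y.$$
Take $w$ as in \eqref{eq:chart} and, for large $j$, put $c_j:=w(x_j)\in\C^k$. Then $c_j\to0$, and the first $m$ coordinates of $c_j$ are non-zero.

\begin{step}\label{st:finite}
If $z\in\fatou(f)$ is generic, then every limit point $y$ of $(f^n(z))$ lies in $A$.
\end{step}

\begin{proof}
Let $\Lambda$ be a complex line through $0$ in $H:=\{0\}^m\times\C^{k-m}$, and let $C$ be the connected component of $w^{-1}(\Lambda)$ containing $a$. It is a smooth, non-compact algebraic curve. We claim that $\sigma_{|C}$ is a Fatou map.

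Let $b\in C$. Restricting the universal covering of $C$ to a large disc, we obtain a holomorphic immersion $\iota:\overline\D\to C$ with $\iota(0)=a$ and $b\in\iota(\D)$. Since $w$ is a local biholomorphism and $\overline\D$ is compact, for large $j$ we may apply the local inverse of $w$ at $\iota(t)$ to the point $w(\iota(t))+c_j$. This defines holomorphic maps $\iota_j:\D\to X_a$ with
$$w\circ\iota_j=w\circ\iota+c_j,\qquad \iota_j(0)=x_j,\qquad \iota_j\to\iota.$$
The first $m$ coordinates of $w\circ\iota_j$ are non-zero constants, so the discs $\varphi_j:=\sigma\circ\iota_j$ avoid $\pf$. By Lemma \ref{lem:lift}, $\sigma\circ\iota$ is a Fatou map. Hence $\sigma_{|C}$ is a Fatou map near $b$, and the claim follows.

Being algebraic, $\sigma_{|C}$ extends to the smooth compactification of $C$, so it is constant by Lemma \ref{lem:curve}. Let $\Sigma$ be the stratum which coincides with $w^{-1}(H)$ near $a$. Since $\Lambda$ was arbitrary, $\sigma_{|\Sigma}$ is constant near $a$ (trivially so if $m=k$), hence constant. Thus $y=\sigma(a)\in A$.
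\end{proof}

\begin{step}\label{st:cycle}
For every Fatou component $U$, there are $l\geq1$ and $p\in A$ such that $f^l(p)=p$ and $f^{ln}\to p$ on $U$.
\end{step}

\begin{proof}
By Step \ref{st:finite}, every limit map of the iterates on $U$ sends a dense set into $A$, and is therefore constant. Fix a generic $z\in U$, and let $p_n$ be a point of $A$ nearest to $f^n(z)$. The distance from $f^n(z)$ to $p_n$ tends to $0$, hence so does the distance from $f(p_n)$ to $p_{n+1}$. As $A$ is finite, $p_{n+1}=f(p_n)$ for large $n$, and $(p_n)$ is eventually periodic, of some period $l$. So $f^{ln}(z)$ converges to a fixed point $p\in A$ of $f^l$, and the only limit map of $(f^{ln})$ on $U$ is the constant $p$.
\end{proof}

Replacing $f$ by $f^l$ changes neither $\pf$ nor $\fatou(f)$. We therefore assume from now on that $f(p)=p$ and that $f^n\to p$ on $U$. We work in an affine chart $\C^k\subset\pk$ in which $p=0$.

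\begin{step}\label{st:circle}
Let $z\in\fatou(f)$ be a generic point with $f^n(z)\to p$. Let $V$ be a neighborhood of $z$ and $B$ a neighborhood of $p$. Then for infinitely many $n$ there is a holomorphic map $\gamma:\overline\D\to B$ such that
$$\gamma(0)=p\quad\text{and}\quad\gamma(\partial\D)\subset f^n(V).$$
\end{step}

\begin{proof}
We use the notation above with $y=p$. Let $\theta:=\sigma\circ w^{-1}$, where $w^{-1}$ is the local inverse sending $0$ to $a$, defined on a ball so small that $\theta$ takes its values in $B$. Choose real numbers $r_j\to+\infty$ such that $e^{r_j}c_j\to0$, and for large $j$ set
$$\varphi_j(t):=\theta(e^{r_jt}c_j),\qquad t\in\D.$$
These discs avoid $\pf$ by \eqref{eq:chart}, satisfy $\varphi_j(0)=f^{n_j}(z)$, and converge to the constant $p$. By Lemma \ref{lem:lift}, their lifts $g_j$ converge after extraction. Since $g_j(0)=z$ and $r_j\to\infty$, for large $j$ the map $g_j$ sends the disc $\{|t|\leq 2\pi/r_j\}$ into $V$. For such $j$, let $\gamma(s):=\theta(sc_j)$. Then $\gamma(0)=p$, and for $0\leq\tau\leq2\pi$,
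\[
\gamma(e^{i\tau})=\varphi_j(i\tau/r_j)=f^{n_j}\big(g_j(i\tau/r_j)\big)\in f^{n_j}(V).\qedhere
\]
\end{proof}

\begin{step}\label{st:attr}
All eigenvalues of $Df(p)$ have modulus less than $1$.
\end{step}

\begin{proof}
Let $B$ be a ball centered at $0$ with $f(B)\subset\C^k$, and let $V\Subset U$ be an open neighborhood of a generic point. There is $n_0$ such that $f^n(V)\subset B$ for $n\geq n_0$, and $\varepsilon_n:=\sup_V\|f^n\|$ tends to $0$. Fix $n\geq n_0$ and $\gamma$ as in Step \ref{st:circle}. Since $f^n(V)$ is open, for all $b$ in some neighborhood $N$ of $0$ the translated disc $\gamma_b:=\gamma+b$ still maps $\overline\D$ into $B$ and $\partial\D$ into $f^n(V)$.

Suppose that $f^{i-1}\circ\gamma_b$ maps $\overline\D$ into $B$, as is the case for $i=1$. Then $f^i\circ\gamma_b$ is a holomorphic disc in $\C^k$ with boundary in $f^{n+i}(V)\subset B$. By the maximum principle, it maps $\overline\D$ into $B$ and is bounded by $\varepsilon_{n+i}$. So this holds for all $i\geq1$. Evaluating at the center, we find
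$$\|f^i(b)\|\leq\varepsilon_{n+i}\qquad\text{for all } b\in N,\ i\geq1.$$
Cauchy's estimates now give $Df(p)^i\to0$.
\end{proof}

\begin{step}\label{st:super}
The differential $Df(p)$ is nilpotent.
\end{step}

\begin{proof}
Otherwise, an eigenvalue $\lambda$ of largest modulus satisfies $0<|\lambda|<1$. We apply Koenigs' classical construction. Fix $\rho$ with $\rho^2<|\lambda|<\rho$, and a linear form $\ell\neq0$ with $\ell\circ Df(p)=\lambda\ell$. For a suitable norm, $\|f(x)\|\leq\rho\|x\|$ on a small ball $B$ centered at $0$. As $\ell(f(x))-\lambda\ell(x)=O(\|x\|^2)$, consecutive terms of the sequence $\lambda^{-n}\ell\circ f^n$ differ by $O\big((\rho^2/|\lambda|)^n\big)$ on $B$. This sequence thus converges to a holomorphic function $\kappa:B\to\C$ with
$$\kappa\circ f=\lambda\kappa,\qquad\kappa(0)=0,\qquad D\kappa(0)=\ell.$$
The open set $V:=\{x\in B:\re\kappa(x)>0\}$ is not empty, so it contains a generic point. This point lies in $\fatou(f)$ and its orbit tends to $p$. Take $n$ and $\gamma$ as in Step \ref{st:circle}. The harmonic function $\re(\lambda^{-n}\kappa\circ\gamma)$ is positive on $\partial\D$ and vanishes at $0$, a contradiction.
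\end{proof}

By Steps \ref{st:cycle} and \ref{st:super}, every Fatou component lies in the basin of a super-attracting cycle meeting the finite set $A$. Conversely, such a basin is contained in the Fatou set. This proves item (1), and the last step proves item (2).

\begin{step}
If the $L_i$ are weakly transverse, then every super-attracting periodic point $p$ is isolated in $\bigcap_{L_i\ni p}L_i$.
\end{step}

\begin{proof}
We may assume that $p$ is fixed. Let $z$ be a generic point of its basin; Step \ref{st:finite} gives $p\in A\subset\pf$. Let $Q=(Q_i)_{L_i\ni p}$ be as in Definition \ref{def:wt}. If $Q$ has rank $k$, it is injective near $p$ and we are done. If not, the constant rank theorem provides local coordinates centered at $p$ in which $Q$ does not depend on the last variable. In these coordinates, for a small $\varepsilon>0$ and all large $n$, the discs
$$\varphi_n(t):=f^n(z)+(0,\dots,0,\varepsilon t)$$
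avoid $\pf$, and they converge to $\varphi(t)=(0,\dots,0,\varepsilon t)$. By Lemma \ref{lem:lift}, $\varphi=\lim f^{n_j}\circ g$ with $g(0)=z$. Since the basin of $p$ is open, $\varphi$ is constant near $0$, a contradiction.
\end{proof}

The proof of the Main Theorem is complete.

\section{The case of hyperplane arrangements}\label{sec:hyp}

Suppose that $\pf$ is a union of hyperplanes. This is so for the maps constructed by Koch in \cite{Koch}, which are the examples treated in \cite{Astorg}. Theorem \ref{th:hironaka} is then unnecessary, even if the crossings are not normal.

Indeed, we used only two properties of the set $\{w_1\cdots w_m=0\}\subset\C^k$: it is invariant under translation by $H$ (Step \ref{st:finite}) and under multiplication by $\C^*$ (Step \ref{st:circle}). Any finite union of linear hyperplanes with intersection $H$ has both properties. We may therefore take $X=\pk$ and $\sigma=\mathrm{Id}$, let $w$ be affine coordinates centered at $a$, and let $X_a$ be the affine chart minus the components of $\pf$ that miss $a$. The set $A$ consists of the vertices of the arrangement, and the curves $C$ of Step \ref{st:finite} are punctured lines.

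\end{document}
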